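\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\zb}{\bar z}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\lin}{\mathrm{lin}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}

\title{Prompt atmospheric neutrino fluxes from a dense target\\ without closure approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the prompt atmospheric neutrino flux from above and below in the leading-order color glass condensate framework. The bounds hold at $N_c=3$, to all orders in multiple scattering, and for an arbitrary ensemble of target fields. They involve only the dipole cross section, and they coincide in the color transparency limit. The usual linear dipole formula turns out to be an upper limit. If charm photoproduction falls with the quark mass at least as fast as $m^{-3/2}$, the flux is at least $0.80$ times this limit, and between $0.92$ and $1.24$ times the flux inferred from photoproduction with no model of the target. For power-law spectra below the knee, the total gluon--air charm cross section then fixes the flux to $\pm4\%$, whatever the structure of the target. Uncertainties from higher orders in $\alpha_s$ are not reduced.
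\end{abstract}

\maketitle

\section{Introduction}

Charmed hadrons made by cosmic rays in the atmosphere decay almost at once, and the resulting prompt neutrinos have a harder spectrum than those from pions and kaons. They are a background to the astrophysical flux, and IceCube has so far only set upper limits on them~\cite{icecube}. At a neutrino energy of $10^6$~GeV the air nucleus is probed at $x\sim10^{-6}$, where the saturation scale is comparable to the charm mass and multiple scattering cannot be neglected.

Following Ref.~\cite{mrs}, Enberg, Reno and Sarcevic (ERS)~\cite{ers} included saturation through the dipole picture, and estimated an uncertainty of a factor of two. Their calculation was updated in Ref.~\cite{bejkrss}, and collinear calculations constrained by LHCb data were given in Refs.~\cite{gauld,prosa}. The most complete treatment of saturation to date is that of Garzelli, Rubesh Rajan and Taels (GRT)~\cite{grt}, who use the color glass condensate (CGC) with a normalization fitted to LHCb data.

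All of the saturation calculations face the same obstacle. Charm production by a gluon depends on a three-body, $c\bar cg$, cross section, whereas deep inelastic scattering measures only the two-body dipole cross section. A closure approximation is needed to pass from one to the other. ERS use a linear relation derived for two-gluon exchange~\cite{npz,kt}, and GRT factorize the correlator at large $N_c$. At finite $N_c$ one normally assumes Gaussian color charges~\cite{bgv,wang}. That assumption has been tested numerically for particular initial conditions~\cite{dumitru}, but to our knowledge no bound on the error of any of these closures has been given.

Here we remove the closure. We show that the group structure of SU(3) confines the three-body cross section between two linear combinations of dipole cross sections, and we carry these inequalities through to the flux. The closest earlier work in method is that of Ewerz and Nachtmann~\cite{en}, who used positivity to bound ratios of structure functions, and of Lappi et al.~\cite{lrrw}, who used the range of the SU(3) trace to bound the odderon.

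The bounds on the charm cross section are derived in Section~II and applied to the atmospheric cascade in Section~III. Section~IV gives their numerical size, compares them with earlier calculations, and lists what remains uncontrolled.

\section{Charm production on a dense target}

\subsection{Wilson-line form of the cross section}

We work at leading order in the hybrid formalism. A collinear gluon of energy $\omega$ from the cosmic ray splits into a charm pair, with quark mass $m$ and momentum fractions $z$ and $\zb=1-z$. The quark, antiquark and gluon cross the target at transverse positions $\vec x$, $\vec y$ and $\vec u=z\vec x+\zb\vec y$, and we write $\vec r=\vec x-\vec y$.

The target is an ensemble of Wilson lines $V_{\vec x}\in{\rm SU}(3)$. We assume only that $V-1$ is square integrable and that the cross sections below are finite. The ensemble is taken at $x=2m^2/(m_p\omega)$, although the results of this section hold for any choice $x(z,\omega)$.

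The splitting occurs either before or after the target, so the amplitude is the light-cone wave function times
\be
\mathcal M^c=V_{\vec x}T^cV_{\vec y}^\dagger-V_{\vec u}T^cV_{\vec u}^\dagger ,
\ee
where $T^c$ is a color generator~\cite{kt,bgv,dmxy}. Integration over both transverse momenta gives the spectrum $w=d\sigma(g\,{\rm air}\to c\bar cX)/dz$,
\be
w(z,\omega)=\frac{\alpha_sm^2}{4\pi^2}\sum_{i=0,1}P_i(z)\int d^2r\,K_i^2(mr)\,\sigma_3(z,\vec r).
\label{w}
\ee
Here $P_0=1$, $P_1=z^2+\zb^2$, the $K_i$ are modified Bessel functions, and
\be
\sigma_3=2\int d^2u\,\langle n_3\rangle,\qquad
n_3=\frac18\sum_c\tr\mathcal M^c\mathcal M^{c\dagger}.
\ee
We use the normalization of Refs.~\cite{bejkrss,grt}. It cancels in all our ratios.

Define $A=V_{\vec u}^\dagger V_{\vec x}$, $B=V_{\vec u}^\dagger V_{\vec y}$, and
\be
s_A=\tfrac13\tr A,\quad n_A=1-\re s_A,\quad n_{AB}=1-\tfrac13\re\tr A^\dagger B,
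\ee
and likewise for $B$. The Fierz identity gives
\begin{align}
n_3&=\tfrac98\,(1-\re s_As_B^*)-\tfrac18\,n_{AB}\nn\\
&=\tfrac98\,(n_A+n_B-q)-\tfrac18\,n_{AB},
\label{n3}
\end{align}
where
\be
q=\re\big[(1-s_A)(1-s_B^*)\big].
\ee
Under $2\int d^2u\,\langle\cdots\rangle$, the quantities $n_A$, $n_B$ and $n_{AB}$ become the dipole cross sections $\sigma(\zb\vec r)$, $\sigma(z\vec r)$ and $\sigma(\vec r)$. The term $q$ is the only one that the dipole cross section does not determine.

\subsection{Inequalities for SU(3) matrices}

For all $A,B\in{\rm SU}(3)$ and $0\le z\le1$ we will show that
\begin{align}
0\le q&\le\tfrac{13}{6}\,\big(z\,n_A+\zb\,n_B-z\zb\,n_{AB}\big),\label{lemma}\\
n_{AB}&\le2\,(1-\re s_As_B^*).\label{buzano}
\end{align}
We use the scalar product $(X,Y)=\frac13\tr X^\dagger Y$, in which unitary matrices are unit vectors. If $A=1$ or $B=1$, then $q=0$ and Eq.~(\ref{lemma}) is immediate. Otherwise $n_A,n_B>0$, and we set $\kappa_A={\rm Im}\,s_A/n_A$ and $\kappa_B={\rm Im}\,s_B/n_B$.

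\emph{Lower bound on $q$.} An SU(3) matrix $C$ has eigenphases $\theta_1$, $\theta_2$ and $-\theta_1-\theta_2$, so
\be
3+2\,\re\tr C=|1+e^{i\theta_1}+e^{-i\theta_2}|^2\ge0 .
\ee
Taking $C=e^{\pm2\pi i/3}A$ gives $\re s_A\pm\sqrt3\,{\rm Im}\,s_A\le1$, which is $\kappa_A^2\le1/3$. The same holds for $B$, and hence
\be
q=n_An_B(1+\kappa_A\kappa_B)\ge\tfrac23\,n_An_B\ge0 .
\label{qpos}
\ee

\emph{Upper bound on $q$.} Let $M=z(1-A)+\zb(1-B)$. From $\|1-A\|^2=2n_A$ and $\|A-B\|^2=2n_{AB}$ we have
\be
\|M\|^2=2\,(z\,n_A+\zb\,n_B-z\zb\,n_{AB}).
\label{M1}
\ee
Now split off the traceless part, $1-A=(1-s_A)1+A_\perp$. Then
\be
\|A_\perp\|^2=2n_A(1-\nu_A),\qquad \nu_A=\tfrac12n_A(1+\kappa_A^2),
\ee
so that $\nu_A\le1$, and similarly for $B$. In these terms
\be
\|M\|^2=2z^2n_A+2\zb^2n_B+2z\zb\,\big[q+\re(A_\perp,B_\perp)\big].
\ee
The Cauchy--Schwarz and arithmetic--geometric mean inequalities give
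\begin{align}
2z\zb\,|(A_\perp,B_\perp)|&\le4z\zb\sqrt{n_An_B(1-\nu_A)(1-\nu_B)}\nn\\
&\le2z^2n_A(1-\nu_B)+2\zb^2n_B(1-\nu_A).
\end{align}
Therefore
\begin{align}
\|M\|^2&\ge2z^2n_A\nu_B+2\zb^2n_B\nu_A+2z\zb\,q\nn\\
&=n_An_B\big[1+(\zb\kappa_A+z\kappa_B)^2\big].
\label{M2}
\end{align}
If $\kappa_A\kappa_B\le0$, comparison with Eq.~(\ref{qpos}) shows that $q\le\|M\|^2$. If $\kappa_A\kappa_B>0$, let $\kappa_1\le\kappa_2$ be the two moduli. The bracket in Eq.~(\ref{M2}) is then at least $1+\kappa_1^2$, while
\be
1+\kappa_1\kappa_2\le1+\kappa_1^2+\tfrac14\kappa_2^2\le\tfrac{13}{12}(1+\kappa_1^2).
\ee
In both cases $q\le\frac{13}{12}\|M\|^2$, which with Eq.~(\ref{M1}) is Eq.~(\ref{lemma}). The constant $13/12$ cannot be lowered below $1$, since $A=B=e^{2\pi i/3}$ gives $q=\|M\|^2=3$.

\emph{Bound on $n_{AB}$.} The matrix $2s_A1-A$ is the reflection of $A$ in the direction of the identity, so it is a unit vector. Thus
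\be
0\le\|2s_A1-A-B\|^2=4(1-\re s_As_B^*)-2n_{AB},
\ee
which is Eq.~(\ref{buzano}). This is the argument behind Buzano's inequality~\cite{buzano}.

\subsection{The three-body cross section}

The inequalities hold for each field configuration, so they survive any average. Inserting them in Eq.~(\ref{n3}) we obtain
\be
\sigma_\lin-\Delta\le\sigma_3\le\sigma_\lin,\qquad
\sigma_3\ge\tfrac7{16}\,\sigma(\vec r),
\label{main}
\ee
where
\begin{align}
\sigma_\lin&=\tfrac98\big[\sigma(z\vec r)+\sigma(\zb\vec r)\big]-\tfrac18\sigma(\vec r),\\
\Delta&=\tfrac{39}{16}\big[\zb\,\sigma(z\vec r)+z\,\sigma(\zb\vec r)-z\zb\,\sigma(\vec r)\big].
\end{align}
Equation~(\ref{main}) is the basis of everything that follows. The combination $\sigma_\lin$ is the one used by ERS, so their formula can only overestimate the cross section.

The width $\Delta$ vanishes identically for $\sigma\propto r^2$. Both bounds then reduce to $\sigma_3=(1-\frac94z\zb)\sigma$, which corresponds to gluon fusion in the parton model~\cite{rp}. At $z=1/2$ this shows that $7/16$ is optimal.

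The upper bound is optimal as well. Take $V=\exp[i\epsilon f(\vec x)T^3]$, with any smooth $f$ of compact support, and repeat this field in $\epsilon^{-2}$ widely separated places. As $\epsilon\to0$, the dipole cross section has a finite limit, while the contribution of $q$ is $O(\epsilon^2)$.

\subsection{Integration over the dipole size}

Equation~(\ref{w}) involves the dipole cross section only through
\be
J_i(t)=m^2\int d^2r\,K_i^2(mr)\,\sigma(t\vec r),\qquad0<t\le1 .
\ee
These functions are related to charm photoproduction at photon energy $\omega$,
\be
\frac{d\sigma_\gamma}{dz}=\frac{6\alpha_{\rm em}e_c^2}{4\pi^2}\sum_iP_i(z)\,J_i(1),
\label{photo}
\ee
and replacing $J_i(1)$ by $J_i(t)$ amounts to raising the quark mass to $m/t$ at fixed $x$.

Since $\sigma(\vec r)=\int d^2u\,\langle\|V_{\vec u+\vec r}-V_{\vec u}\|^2\rangle$, Plancherel's theorem gives
\be
\sigma(\vec r)=\int dF(\vec k)\,(1-\cos\vec k\cdot\vec r),\qquad dF\ge0 .
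\ee
This Fourier positivity is well known~\cite{gp}. The transforms of $K_0(r)$ and $\hat{\vec r}K_1(r)$ are proportional to $1/(p^2+1)$ and $\vec p/(p^2+1)$. Combining the denominators with a Feynman parameter $\beta=1-\bar\beta$ yields
\be
J_i(t)=\pi\int dF\int_0^1d\beta\;c_i\,\frac{k^2}{m^2}\,\frac{t^2}{1+t^2\xi},
\label{Jrep}
\ee
with $\xi=\beta\bar\beta k^2/m^2$, $c_0=\beta\bar\beta$ and $c_1=\frac12-\beta\bar\beta$. The weights are positive, so the ratio $j(t)=J_i(t)/J_i(1)$ obeys $t^2\le j(t)\le1$ for every target.

To summarize how far a target is from color transparency, we say that it has \emph{index} $a$, with $1\le a\le2$, if
\be
j(t)\le t^a\qquad\text{for }0<t\le1\text{ and }i=0,1 .
\label{index}
\ee
In words, both terms of Eq.~(\ref{photo}) fall with the quark mass at least as fast as $m^{-a}$. This is a condition on the dipole cross section alone. It places no further restriction on higher correlators.

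A sufficient condition follows from Eq.~(\ref{Jrep}). Let $\langle\cdots\rangle_i$ denote the average with weight $c_ik^2\,dF\,d\beta$. By Jensen's inequality,
\be
\frac{d\ln J_i}{d\ln t}=2\,\frac{\langle(1+t^2\xi)^{-2}\rangle_i}{\langle(1+t^2\xi)^{-1}\rangle_i}\ge\frac{2}{1+\langle\xi\rangle_i}.
\ee
The Golec-Biernat--W\"usthoff (GBW) dipole~\cite{gbw} has $dF\propto e^{-k^2/Q_s^2}d^2k$, so $\langle\xi\rangle_0=\frac25Q_s^2/m^2$ and $\langle\xi\rangle_1=\frac3{10}Q_s^2/m^2$. It therefore has index $a$ whenever
\be
Q_s^2/m^2\le\tfrac52\,(2/a-1).
\label{gbwindex}
\ee
For other dipoles, Eq.~(\ref{index}) can be checked directly from the definition of $J_i$.

Now define $\rho_i(z)=m^2\int d^2r\,K_i^2\sigma_3/J_i(1)$, so that
\be
w=\frac{\alpha_s}{4\pi^2}\sum_iP_i(z)\,J_i(1)\,\rho_i(z).
\label{wrho}
\ee
Equation~(\ref{main}) becomes $f_j-d_j\le\rho_i\le f_j$, with
\begin{align}
f_j&=\tfrac98\big[j(z)+j(\zb)\big]-\tfrac18,\\
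d_j&=\tfrac{39}{16}\big[\zb\,j(z)+z\,j(\zb)-z\zb\big].
\end{align}
For every target, therefore, $7/16\le\rho_i\le17/8$. We write $f_a$ and $d_a$ for the case $j=t^a$. In particular $f_2=1-\frac94z\zb$ and $d_2=0$.

For a target of index $a$ these limits can be tightened. Rearranging terms,
\begin{align}
f_j-d_j=f_2&-\tfrac3{16}(7-13z)\big[j(z)-z^2\big]\nn\\
&-\tfrac3{16}(7-13\zb)\big[j(\zb)-\zb^2\big].
\end{align}
We have $0\le j(t)-t^2\le\mu_at$, where
\be
\mu_a=\max_{0\le t\le1}(t^{a-1}-t)=(2-a)(a-1)^{\frac{a-1}{2-a}},
\ee
with $\mu_1=1$. Each of $z(7-13z)$ and $\zb(7-13\zb)$ is at most $49/52$. Where both are positive their sum is at most $7/13$, because $(7-13z)+(7-13\zb)=1$. Hence
\be
\ell_a(z)\equiv f_2(z)-\tfrac{147}{832}\,\mu_a\ \le\ \rho_i(z)\ \le\ f_a(z).
\label{point}
\ee

\subsection{Nuclear effects}

The ensemble may describe a proton, a nucleus or the mixture of nuclei in air. It may have any impact-parameter dependence and any event-by-event fluctuations. Nuclear effects thus enter the bounds only through the dipole--air cross section, and no Glauber approximation is needed for the three-body system.

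\section{Bounds on neutrino fluxes}

\subsection{The cascade}

Let $\phi_N(E,X)$ be the nucleon flux at slant depth $X$, and $g(x_1)$ the gluon distribution of the nucleon. The flux of gluons is
\be
\Phi(\omega,X)=\int_0^1\frac{dx_1}{x_1}\,g(x_1)\,\phi_N(\omega/x_1,X).
\ee
The source of charm quarks of energy $E_c$ is proportional to
\be
S(E_c,X)=\int_0^1\frac{dz}{z}\,\Phi(E_c/z,X)\,w(z,E_c/z).
\label{source}
\ee
Antiquarks contribute equally, because Eq.~(\ref{n3}) is symmetric under $A\leftrightarrow B$.

We assume independent fragmentation and neglect the feedback of charm on the nucleon flux. The cascade equations~\cite{gaisser,lipari} for charmed hadrons and leptons are then linear, with nonnegative gain terms. Their iterative solution gives the neutrino flux as
\be
\phi(E)=\int dX\,dE_c\;\mathcal G(E;E_c,X)\,S(E_c,X),\qquad\mathcal G\ge0 .
\ee
Any inequality between sources therefore holds between fluxes.

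Let $\phi_\lin$, $\phi_\Delta$ and $\phi_0$ be the fluxes obtained when $\sigma_3$ is replaced by $\sigma_\lin$, $\Delta$ and $f_2(z)\sigma(\vec r)$, respectively. Equation~(\ref{main}) gives
\be
\phi_\lin(E)-\phi_\Delta(E)\le\phi(E)\le\phi_\lin(E).
\label{flux}
\ee
This holds for every target ensemble, cosmic ray spectrum, energy, zenith angle and lepton flavor. Both sides are computable from the dipole cross section.

We next turn Eq.~(\ref{flux}) into numbers. By Eq.~(\ref{wrho}), $S\propto\sum_i\int dz\,P_iW_i\rho_i$, with
\be
W_i(z)=z^{-1}\,\Phi(E_c/z,X)\,J_i(1)\big|_{\omega=E_c/z}.
\ee
In the next two subsections we assume that the target has index $a$ at the energies that contribute, and that $W_i$ is convex.

Convexity is a mild requirement. If $\phi_N\propto E^{-\gamma-1}$ and $J_i\propto\omega^\lambda$, then $W_i\propto z^p$ with $p=\gamma-\lambda$, which is about $1.5$ below the knee. For a general spectrum with local exponent $p(z)$, convexity means $p(p-1)+dp/d\ln z\ge0$. When $p\ge1.4$, this allows $p$ to change by $0.5$ per $e$-fold of energy.

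For convex $W_i$, the symmetrized weight $P_i(z)[W_i(z)+W_i(\zb)]$ is nonincreasing on $[0,\frac12]$. Let $[F]$ denote the average of a symmetric function $F(z)$ with this weight, and $\overline F$ its unweighted average. Chebyshev's integral inequality gives $[F]\ge\overline F$ if $F$ is nonincreasing on $[0,\frac12]$, and $[F]\le\overline F$ if it is nondecreasing. We will need
\begin{align}
\overline{f_a}&=\frac{9}{4(a+1)}-\frac18,\\
\overline{d_a}&=\frac{39}{16}\left(\frac{2}{(a+1)(a+2)}-\frac16\right).
\end{align}

\subsection{Accuracy of the linear dipole formula}

We show that
\be
(1-\varepsilon)\,\phi_\lin\le\phi\le\phi_\lin
\label{eps}
\ee
for any $0<\varepsilon\le1$ that satisfies
\be
\varepsilon\,\overline{f_a}\ge\overline{d_a}+\tfrac{27}{208}(2-a)\,\varepsilon^2 .
\label{epscond}
\ee

Start from $\rho_i-(1-\varepsilon)f_j\ge\varepsilon f_j-d_j$, and take $z\le\frac12$ without loss of generality. On the right-hand side, $j(z)$ has the coefficient $\frac98(\varepsilon-\frac{13}6\zb)$. This is negative, so we may replace $j(z)$ by $z^a$. The coefficient of $j(\zb)$ is $\frac98(\varepsilon-\frac{13}6z)$, and where it is negative we may replace $j(\zb)$ by $\zb^a$. Where it is positive, we use $\zb^a-j(\zb)\le\zb^a-\zb^2\le(2-a)z$. The same replacement then costs at most
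\be
\tfrac98(2-a)\,z\,(\varepsilon-\tfrac{13}6z)\le\tfrac{27}{208}(2-a)\,\varepsilon^2 .
\ee
For all $z$, therefore,
\be
\rho_i-(1-\varepsilon)f_j\ge\varepsilon f_a-d_a-\tfrac{27}{208}(2-a)\,\varepsilon^2 .
\label{step}
\ee

The function $f_a$ is convex and symmetric, hence nonincreasing on $[0,\frac12]$. The function $d_a=\frac{39}{16}z\zb\,(z^{a-1}+\zb^{a-1}-1)$ has two nonnegative, concave, symmetric factors, and so is nondecreasing there. Thus $[f_a]\ge\overline{f_a}$ and $[d_a]\le\overline{d_a}$. By Eq.~(\ref{epscond}), the weighted average of the right-hand side of Eq.~(\ref{step}) is nonnegative. This proves Eq.~(\ref{eps}).

\subsection{Relation to photoproduction}

The flux $\phi_0$ is obtained from
\be
w_0=\frac{\alpha_s}{6\alpha_{\rm em}e_c^2}\left(1-\frac94z\zb\right)\frac{d\sigma_\gamma}{dz},
\ee
so it requires the photoproduction spectrum on air and no dipole model. We find
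\be
\left(1-\tfrac{147}{520}\,\mu_a\right)\phi_0\le\phi\le\tfrac85\,\overline{f_a}\,\phi_0 .
\label{phi0}
\ee

The lower bound follows from Eq.~(\ref{point}) and $[f_2]\ge\overline{f_2}=5/8$.

For the upper bound, let $F=f_a-f_2$. For $1<a<2$, the derivative $F'$ is concave on $(0,\frac12]$, because
\be
F'''=\tfrac98\,a(a-1)(a-2)\,(z^{a-3}-\zb^{a-3})\le0 .
\ee
Also $F'(0)=\frac98(2-a)$ and $F'(\frac12)=0$, so $F'\ge0$ on this interval. For $a=1$, $F=\frac94z\zb$ is plainly nondecreasing. Hence $[F]\le\overline F$, and $[f_a]/[f_2]\le1+\frac85\overline F=\frac85\overline{f_a}$.

\subsection{Flux at a given charm cross section}

In practice the normalization of charm production is taken from data. It is therefore useful to know how much freedom the target has left once the total cross section $\Sigma(\omega)=\int dz\,w$ is fixed.

We make the usual scaling approximation, in which $\phi_N\propto E^{-\gamma-1}$, $w\propto\omega^\lambda$ and the attenuation length is constant. The convolutions then factorize into moments~\cite{gaisser,ogs}. Below the critical energies of the charmed hadrons,
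\be
\phi(E)=\frac{2\,\phi_N(E,0)\,G_\gamma\,\Sigma(E)}{(1-Z_{NN})\,\sigma_{N\rm air}}\;\langle z^p\rangle\sum_hZ_{ch}Z_{h\nu}.
\label{closed}
\ee
Here $G_\gamma=\int dx_1\,x_1^\gamma g(x_1)$, $\sigma_{N\rm air}$ is the inelastic cross section, and $Z_{NN}$ is the nucleon regeneration moment. The factors $Z_{ch}$ and $Z_{h\nu}$ are the moments of order $p=\gamma-\lambda$ of the fragmentation and decay distributions. Apart from $\Sigma$, the charm production process on the target enters only through $\langle z^p\rangle=\int dz\,z^pw/\Sigma$. The same factor multiplies the flux above the critical energies.

For $p>1$ we bound this moment as follows. By symmetry, $z^p$ may be replaced by $h=(z^p+\zb^p)/2$, which lies between $h_0=2^{-p}$ and $1/2$. The moment is a weighted mean of its $i=0$ and $i=1$ parts, so it suffices to treat each separately. Define
\begin{align}
N_+&=\int_0^1P_if_a\,dz,& H_+&=\int_0^1hP_if_a\,dz,\nn\\
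N_-&=\int_0^1P_i\ell_a\,dz,& H_-&=\int_0^1hP_i\ell_a\,dz,
\end{align}
and $c=H_+/N_+$. By Eq.~(\ref{point}), $\rho_i=f_a-\theta(z)\Gamma$ with $\Gamma=f_a-\ell_a$ and $0\le\theta\le1$. It follows that
\be
\langle z^p\rangle_i-c=\frac{\int(c-h)\,P_i\,\theta\,\Gamma\,dz}{\int P_i\rho_i\,dz},
\ee
and the denominator is at least $N_->0$.

The convex function $(h-c)_+$ lies below its chord on $[h_0,\frac12]$. This gives $\int(h-c)_+P_i\Gamma\,dz\le R$, where
\be
R=\frac{\frac12-c}{\frac12-h_0}\,\big[H_+-H_--h_0(N_+-N_-)\big].
\ee
Since $\int(c-h)P_i\Gamma\,dz=H_--cN_-$, we also have $\int(c-h)_+P_i\Gamma\,dz\le H_--cN_-+R$. Therefore
\be
\frac{H_+}{N_+}-\frac{R}{N_-}\ \le\ \langle z^p\rangle_i\ \le\ \frac{H_-+R}{N_-}.
\label{moment}
\ee
The four integrals are finite sums of Euler beta functions. The limits do not depend on $\alpha_s$ or on the charm mass, and they depend on the target only through its index.

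\section{Results and discussion}

\begin{table}
\begin{tabular}{cccccc}
\hline\hline
$a$ & $Q_s^2/m^2$ & $\overline{f_a}$ & $\overline{d_a}$ & $\phi/\phi_\lin$ & $\phi/\phi_0$\\
\hline
$7/4$ & $\le5/14$ & 0.6932 & 0.0665 & 0.90--1 & 0.97--1.11\\
$3/2$ & $\le5/6$ & 0.7750 & 0.1509 & 0.80--1 & 0.92--1.24\\
$5/4$ & $\le3/2$ & 0.8750 & 0.2604 & 0.69--1 & 0.86--1.40\\
$1$ & $\le5/2$ & 1.0000 & 0.4063 & 0.56--1 & 0.71--1.60\\
\hline\hline
\end{tabular}
\caption{Allowed ranges of the flux for a target of index $a$, from Eqs.~(\ref{eps}) and (\ref{phi0}), rounded outward. The second column is the sufficient condition (\ref{gbwindex}) for a GBW dipole.}
\label{t1}
\end{table}

\begin{table}
\begin{tabular}{cccccccc}
\hline\hline
$p$ & $a$ & $i$ & $N_+$ & $H_+$ & $N_-$ & $H_-$ & $\langle z^p\rangle_i$\\
\hline
$3/2$ & $3/2$ & 0 & 0.7750 & 0.3141 & 0.5808 & 0.2395 & 0.398--0.419\\
 & & 1 & 0.5310 & 0.2204 & 0.4122 & 0.1740 & 0.408--0.429\\
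$2$ & $3/2$ & 0 & 0.7750 & 0.2655 & 0.5808 & 0.2061 & 0.330--0.367\\
 & & 1 & 0.5310 & 0.1911 & 0.4122 & 0.1534 & 0.348--0.383\\
$2$ & $5/4$ & 0 & 0.8750 & 0.2954 & 0.5415 & 0.1930 & 0.314--0.380\\
 & & 1 & 0.5909 & 0.2096 & 0.3860 & 0.1442 & 0.333--0.395\\
\hline\hline
\end{tabular}
\caption{The integrals and limits in Eq.~(\ref{moment}). The full moment lies in the union of the two intervals given for each $(p,a)$.}
\label{t2}
\end{table}

Table~\ref{t1} shows the allowed ranges of the flux. They are worst cases over all ensembles, and not the spread of a sample of models. At $a=3/2$, the estimate $0.9\,\phi_\lin$ differs from the full result by no more than $0.1\,\phi_\lin$.

The last column constrains the size of saturation effects. At the same index, the flux cannot fall more than $8\%$ below the value inferred from photoproduction. Any strong suppression of the prompt flux by saturation must therefore also appear in charm photoproduction on light nuclei.

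The correspondence between index and energy depends on the dipole, and the following is meant only for orientation. A neutrino of energy $E$ typically probes $x\sim1~{\rm GeV}/E$. The fit~\cite{soyez} used by ERS has $Q_s^2=1.8$, $3.1$ and $5.1~{\rm GeV}^2$ at $x=10^{-6}$, $10^{-7}$ and $10^{-8}$. With $m=1.5$~GeV, the last three rows of Table~\ref{t1} then correspond roughly to $E=10^6$, $10^7$ and $10^8$~GeV.

Eventually the index condition fails at very large $\omega$, say for $z<z_0$ in Eq.~(\ref{source}). Because $\rho_i$ and $f_j$ always lie between $7/16$ and $17/8$, this changes the limits only by an amount of order the weight of that region, which is $z_0^{p+1}$ for a power law.

The limits on $\langle z^p\rangle$ are given in Table~\ref{t2}. Below the knee, with $p=3/2$ and $a=3/2$, we find
\be
0.398\le\langle z^{3/2}\rangle\le0.429 .
\label{z32}
\ee
Once $\Sigma$ is specified, the shape of the dipole cross section, the nuclear geometry and all higher correlators can together move the flux by less than $\pm4\%$ about the midpoint. For the steeper spectrum $p=2$, the range is $\pm8\%$ at $a=3/2$ and $\pm12\%$ at $a=5/4$.

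These results relate to earlier calculations as follows.
\begin{enumerate}
\item ERS~\cite{ers}, and the dipole calculation of Ref.~\cite{bejkrss}, use $\sigma_\lin$. As GRT point out, they also assign the energy of the pair to the quark, which sets $\langle z^p\rangle=1$. The linear formula satisfies Eq.~(\ref{point}), and so also Eq.~(\ref{z32}). Combining this with Table~\ref{t1}, for $p=a=3/2$ and with all other inputs unchanged, the flux is between $0.31$ and $0.43$ times the result of the ERS prescription.

\item GRT~\cite{grt} keep the quark momenta. Integrated over transverse momenta at fixed $x$, their cross section replaces $n_3$ by $\frac98(1-\langle s_A\rangle\langle s_B\rangle)$. In the color transparency limit, where our bounds coincide, this exceeds the exact value by a factor that runs from $9/8$ at $z=0$ to $9/7$ at $z=1/2$. Their fitted normalization absorbs the constant part of that excess. They obtain $0.37$--$0.42$ times the ERS flux, which is inside the range above, although they also change other inputs. Their result is for one dipole model, one nuclear initial condition and one closure. Our bounds cover all of these choices at once, at $N_c=3$.

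\item Calculations with Gaussian color charges~\cite{bgv,wang} use particular ensembles, and so obey Eq.~(\ref{main}). The width $\Delta$ limits how much non-Gaussian correlations can change the charm energy spectrum at a given dipole cross section.
\end{enumerate}

Several uncertainties are not controlled by our bounds. The analysis is at leading order in the splitting $g\to c\bar c$, so the dependence on the renormalization and factorization scales remains. That dependence is the largest uncertainty in collinear calculations~\cite{prosa,ogs}. The bounds also take as given the dipole cross section or $\Sigma(\omega)$, the projectile gluon distribution, the fragmentation functions and the cosmic ray flux, and they omit intrinsic charm. For these reasons we give ratios and the closed form (\ref{closed}), and not a new absolute flux table. Finally, we have not covered choices of $x$ that depend on the final transverse momenta, such as the one made by GRT. These differ from ours beyond leading logarithmic accuracy.

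In summary, the dipole cross section confines the leading-order CGC prompt flux to the interval (\ref{flux}), with no large-$N_c$, Gaussian or weak-field approximation. For a target of index $3/2$, the interval is at most $20\%$ wide. For such a target and power-law spectra below the knee, the gluon--air charm cross section determines the flux to $\pm4\%$, with no further information on the small-$x$ structure of air.

\end{document}
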